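# A Short Proof for Trace Inclusion in Deterministic One-Counter Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-counter net (OCN) is a finite automaton with one non-negative counter and no zero-test. Hofman and Totzke proved that trace inclusion of an OCN in a deterministic OCN is NL-complete, even when the initial counter-values are given in binary. Their proof normalizes counterexamples with a system of rewriting rules.

We give a direct proof of this theorem and of the characterization of counterexamples behind it. It rests on one inequality between the two counter-effects of a cycle. If a cycle violates the inequality, pumping gives a counterexample of the required form. If none does, two pigeonhole arguments give one.

## 1 Introduction

Trace inclusion asks whether every sequence of actions available to one process is also available to another. For infinite-state systems it is rarely decidable, and still more rarely tractable.

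One-counter nets, the one-dimensional vector addition systems with states, provide a tractable case. Hofman and Totzke [13] showed that the problem is NL-complete if the net on the right is deterministic. This holds for binary initial counter-values, although the algorithm has no room to store them and a shortest counterexample can be exponentially long.

*Related work.* For deterministic one-counter automata, which have zero-tests, equivalence is decidable [18] and NL-complete [4], while inclusion is undecidable [17]. Inclusion is also undecidable for nondeterministic OCN [12]. Our problem can be read as a reachability question with one non-negative counter and one integer counter. General results on that model give NL for unary input [2,3] and NP for binary input [3], so they do not yield the theorem.

The core of [13] is that some counterexample consists of short paths and at most two iterated loops. Its proof introduces five rewriting rules and shows that each preserves counterexamples. It then proves termination, bounds loop multiplicities in irreducible paths, and merges blocks of loops through a chain of ten polynomial bounds.

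*Our contribution.* We prove the same characterization without rewriting. We assign to each node a *rate*: the best ratio at which a loop that is still reachable trades the left counter against the right one. A single inequality involving rates then separates the cases. The bound on the short paths drops from degree 14 to degree 5. The algorithm no longer distinguishes between types of loops. The only outside result used for NL-completeness is NL = coNL [14,16].

The statement of the characterization, the comparison of loops by their ratios and the plan of guessing a template come from [13]. The two pigeonhole arguments are classical for unweighted systems. One is hill cutting (see [9] and the history in [6]). The other replaces cycles by copies of a best loop, working modulo its effect. It is used by Valiant and Paterson [18], and has counterparts for knapsack functions [11] and unary weighted automata [1]. We check inequalities bit by bit, as in automata for Presburger arithmetic [5]. What we add is the rate inequality, which makes both cuts sound in the presence of a second counter.

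The paper [13] also has an independent result on universality. In Section 5 we record a slightly leaner version of its proof.

## 2 Background

We write $\mathbb N$ for the non-negative integers.

**Definition 1 (One-Counter Nets).** An OCN is a triple $(Q,\mathit{Act},\delta)$ with finite sets $Q$ of states and $\mathit{Act}$ of actions, and transitions $\delta\subseteq Q\times \mathit{Act}\times\{-1,0,1\}\times Q$. A *process* $pm$ is a pair of a state $p$ and a value $m\in\mathbb N$. A transition $p\xrightarrow{a,e}p'$ lets $pm$ perform $a$ and become $p'(m+e)$, provided $m+e\ge0$. The net is *deterministic* if each state has at most one transition per action, and *complete* if each has at least one.

**Definition 2 (Traces).** The set $T(pm)$ of *traces* consists of the finite action sequences that $pm$ can perform.

In Sections 3 and 4 we fix a process $pm$ of an arbitrary OCN $\mathcal A$ and a process $qn$ of a deterministic OCN $\mathcal B$. The question is whether $T(pm)\subseteq T(qn)$.

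## 3 Inclusion in a Deterministic Net

We keep the counter of $\mathcal A$, and regard decrements of $\mathcal B$ as a reward to be collected.

**Definition 3 (Product).** The *product* is a graph whose nodes are the pairs of a state of $\mathcal A$ and a state of $\mathcal B$. Transitions $r\xrightarrow{a,e}r'$ of $\mathcal A$ and $s\xrightarrow{a,f}s'$ of $\mathcal B$ give an $a$-labelled edge $(r,s)\to(r',s')$ with *effect* $e$ and *gain* $-f$.

If $\mathcal B$ is not complete, we add a node $\top$ with a self-loop of effect $0$ and gain $1$. Whenever $r\xrightarrow{a,e}r'$ and $s$ has no $a$-transition, we add an $a$-labelled edge $(r,s)\to\top$ with effect $e$ and gain $0$. Let $K$ be the number of nodes.

**Definition 4 (Witnesses).** For a path $\pi$, let $\Delta(\pi)$ and $g(\pi)$ be its total effect and gain. Its *guard* $\Gamma(\pi)\ge 0$ is the maximum of $-\Delta(\sigma)$ over all prefixes $\sigma$, including the empty one. A *run* is a path from $(p,q)$ with guard at most $m$. Its *counter* after a prefix $\sigma$ is $m+\Delta(\sigma)$. A *witness* is a run with gain greater than $n$.

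**Lemma 1.** *$T(pm)\not\subseteq T(qn)$ if and only if there is a witness.*

*Proof.* Let $wa$ be a shortest word in $T(pm)\setminus T(qn)$, where $a$ is an action. Pair a computation of $pm$ on $wa$ with the computation of $qn$ on $w$. If $\mathcal B$ then has an $a$-transition, that transition decrements an empty counter, and we obtain a run of gain $n+1$. Otherwise we obtain a run to $\top$, which the self-loop extends to a witness.

Conversely, a witness that avoids $\top$ spells a trace of $pm$ on which the only path of $\mathcal B$ from $q$ takes the value $n$ below zero. A witness that enters $\top$ spells, up to that point, a trace of $pm$ that labels no path of $\mathcal B$ from $q$. ∎

**Definition 5 (Loops).** A *cycle* is a possibly empty path whose source equals its target. A *loop* is a non-empty cycle that repeats no node except at its two ends. Its length is therefore at most $K$.

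The following is Theorem 1 of [13]. A remark at the end of Section 4 translates it into the conventions used there.

**Theorem 1.** *Call a path* short *if its length is at most $c=4K^5$. If there is a witness, then there is one that is short or has one of the following forms, with short paths $\pi_i$ and loops $L_i$:*

1. *$\pi_0L_0^{l_0}\pi_1$, where $\Delta(L_0)\ge0$ and $g(L_0)>0$;*
2. *$\pi_0L_0^{l_0}\pi_1L_1^{l_1}\pi_2$, where $g(L_0)\le 0<\Delta(L_0)$, $\Delta(L_1)<0<g(L_1)$ and*
$$|\Delta(L_1)|\,g(L_0)+\Delta(L_0)\,g(L_1)>0;$$
3. *$\pi_0L_0^{l_0}\pi_1$, where $\Delta(L_0)<0<g(L_0)$.*

*The exponents $l_i\in\mathbb N$ are bounded by a polynomial in $K$, $m$ and $n$.*

The proof is in Section 4. We first derive the main theorem.

**Theorem 2.** *Deciding $T(pm)\subseteq T(qn)$, for an OCN $\mathcal A$, a deterministic OCN $\mathcal B$ and $m,n$ given in binary, is NL-complete. Hardness holds already if both nets are deterministic.*

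*Proof.* Since NL = coNL, we may consider non-inclusion. By Lemma 1 and Theorem 1, it holds exactly if there is a witness
$$\pi_0\,C_0^{1+l_0}\,\pi_1\,C_1^{1+l_1}\,\pi_2$$
with short paths $\pi_i$, short and possibly empty cycles $C_i$, and $l_0,l_1\in\mathbb N$ polynomial in $K,m,n$. Guess the five pieces edge by edge, keeping only their end nodes, effects, gains and guards. These take $O(\log K)$ bits.

It remains to find $l_0$ and $l_1$. The counter on entering $C_i$ is $y_i$, where
$$y_0=m+\Delta(\pi_0),\qquad y_1=y_0+(1+l_0)\Delta(C_0)+\Delta(\pi_1).$$
The values before successive copies of $C_i$ form an arithmetic progression, so only the first and last copy need checking. Hence the path is a run exactly if $m\ge\Gamma(\pi_0)$ and, for $i=0,1$,
$$y_i\ge\Gamma(C_i),\qquad y_i+l_i\Delta(C_i)\ge\Gamma(C_i),\qquad y_i+(1+l_i)\Delta(C_i)\ge\Gamma(\pi_{i+1}).$$
Together with the condition on the gain, these are eight inequalities of the shape
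$$a_0+a_1m+a_2n+a_3l_0+a_4l_1\ge0,$$
with integer coefficients of absolute value $O(c)$.

We check them in parallel, reading the bits of $m,n$ and guessing those of $l_0,l_1$, least significant first. Each inequality has a carry $r$, initially $a_0$. On bits $b_1,\dots,b_4$ we set
$$r:=\lfloor (r+a_1b_1+a_2b_2+a_3b_3+a_4b_4)/2\rfloor .$$
By induction, $|r|\le\sum_i|a_i|$ throughout. After $j$ rounds $r=\lfloor S_j/2^j\rfloor$, where $S_j$ is the left-hand side evaluated on the $j$ lowest bits of the four numbers. After polynomially many rounds all bits are consumed, and the inequality holds exactly if $r\ge0$. The whole procedure uses logarithmic space.

For hardness, take a directed graph with vertices $s,t$. Let $\mathcal B$ be this graph, with a separate action and effect $0$ on each edge. Let $\mathcal A$ be the same net with a self-loop at $t$ carrying a fresh action. Inclusion between the two copies of $s0$ fails exactly if $t$ is reachable from $s$. ∎

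## 4 Proof of Theorem 1

Call a loop $L$ *tight* if $\Gamma(L)=\max\{0,-\Delta(L)\}$. In that case $\Gamma(L^l)=l\,\Gamma(L)$ for all $l$. We start with two standard facts: a form of the cycle lemma [8], and Rackoff's argument [15] in dimension one.

**Lemma 2.** *Every loop has a tight rotation. Every node reached by a run is reached by a run of length at most $2K^2$.*

*Proof.* Write the loop as $\sigma\tau$, where $\sigma$ is a prefix of least effect. In $\tau\sigma$, the prefixes of $\tau$ have effect at least $0$, and the longer prefixes have effect at least $\Delta(\tau\sigma)$. So $\tau\sigma$ is tight.

A shortest run to a given node never repeats a pair of node and counter. Within $K^2$ steps it therefore ends or has counter at least $K$. From there any simple path can be followed, so fewer than $K$ steps remain. ∎

Fix a **shortest** witness $\pi$. Let $G$ be the subgraph formed by the nodes and edges that $\pi$ uses.

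**Definition 6 (Rates).** The *rate* $\lambda(v)$ of a node $v$ of $G$ is the maximum of $0$ and all ratios $g(L)/|\Delta(L)|$, where $L$ is a loop of $G$ with $\Delta(L)<0$ that is reachable from $v$ in $G$.

Rates do not increase along edges of $G$. All nodes of a cycle $C$ of $G$ thus have the same rate, written $\lambda(C)$. Think of it as the best price at which a unit of the counter can still be sold. The proof splits according to whether
$$g(C)+\lambda(C)\,\Delta(C)\le0\qquad\text{for every cycle }C\text{ of }G. \tag{$*$}$$

**Lemma 3.** *If $(*)$ fails, there is a witness of form 1 or 2, with exponents polynomial in $K$ and $n$.*

*Proof.* The edges of a cycle split into loops of the same rate, so some loop $L$ violates $(*)$. By the definition of rates, $\Delta(L)\ge0$. Rotate $L$ to be tight, so that $\Gamma(L)=0$. Its source lies on $\pi$, so by Lemma 2 it is reached by a run $\alpha$ with $|\alpha|\le 2K^2$.

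If $g(L)>0$, then $\alpha L^{n+1+|\alpha|}$ is a witness of form 1.

Otherwise both $u=\Delta(L)$ and $\lambda(L)$ are positive. So $\lambda(L)=h/d$ for a tight loop $D$ of effect $-d<0$ and gain $h>0$, and a path $\beta$ with $|\beta|<K$ leads from the source of $L$ to that of $D$. As $L$ violates $(*)$, the integer $d\,g(L)+uh$ is positive. For $t\in\mathbb N$ consider
$$\alpha\,L^{K+dt}\,\beta\,D^{ut}. \tag{1}$$
The counter is at least $K+udt$ before $\beta$, and hence at least $udt=\Gamma(D^{ut})$ after it. So (1) is a run. Its gain is
$$g(\alpha L^K\beta)+t\,(d\,g(L)+uh)\ \ge\ t-4K^2 .$$
For $t=n+1+4K^2$ it is a witness of form 2. ∎

If $(*)$ holds, hill cutting loses no gain. This limits how long $\pi$ can stay at or above a counter-value it has visited.

**Lemma 4.** *If $(*)$ holds, every subpath of $\pi$ with guard $0$ has length less than $K^3$.*

*Proof.* Let $v_i$ and $x_i$ be the node and counter after $i$ steps of $\pi$. Let $\pi[i,j]$ be the subpath between positions $i$ and $j$.

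The pairs $(v_i,x_i)$ are distinct, since by $(*)$ a cycle of effect $0$ has gain at most $0$ and could be deleted. A subpath of length at least $K^3$ therefore sees more than $K^2$ counter-values. Suppose that such a subpath has guard $0$ and starts at position $i$. Then $x_j\ge x_i+K^2$ for some $j>i$.

For a position $s$, let $s^*\ge s$ be the largest position with $\Gamma(\pi[s,s^*])=0$. As the counter moves by at most one per step,
$$s^*=|\pi|\quad\text{or}\quad x_{s^*}=x_s. \tag{2}$$
For each of the $K^2+1$ values $x_i,\dots,x_i+K^2$, take the last position $s\le j$ at which the counter has this value. Each of these positions satisfies $s^*\ge j$. Two of them, $s<t$, have $v_s=v_t$ and $v_{s^*}=v_{t^*}$. From $t\le j\le s^*$ we get $x_s\le x_t$, and therefore $t^*\le s^*$.

Consider the cycles $C=\pi[s,t]$ and $C'=\pi[t^*,s^*]$. We have $\Delta(C)\ge0$. We also have $\Delta(C)+\Delta(C')\ge0$: by (2) applied to $t$, either $C'$ is empty or this sum equals $x_{s^*}-x_s\ge 0$. Since $\lambda(C)\ge\lambda(C')\ge0$, inequality $(*)$ gives
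$$g(C)+g(C')\le-\lambda(C)\Delta(C)-\lambda(C')\Delta(C')\le-\lambda(C')\bigl(\Delta(C)+\Delta(C')\bigr)\le0 .$$
Deleting both cycles thus leaves a shorter path
$$\pi[0,s]\;\pi[t,t^*]\;\pi[s^*,|\pi|]$$
of gain greater than $n$. Its middle factor has guard $0$. If its last factor is non-empty, then $t^*\le s^*<|\pi|$. In that case (2) shows that the middle factor has effect $0$, and that the last factor starts with counter $x_s=x_{s^*}$, as it did in $\pi$. So the shorter path is a run, and hence a witness. This contradicts the choice of $\pi$. ∎

The initial node has the largest rate. The next lemma shortens any part of $\pi$, at a loss that copies of a loop attaining this rate will repay.

**Lemma 5.** *Suppose that $(*)$ holds and that $\lambda(p,q)=h/d$ with integers $h\ge0$ and $1\le d\le K$. For every subpath $\sigma$ of $\pi$ there are $k\in\mathbb N$ and a path $\sigma'$ with the same source and target such that $|\sigma'|\le K^5$ and*
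$$\Delta(\sigma')=\Delta(\sigma)+kd,\qquad\Gamma(\sigma')=\Gamma(\sigma)-kd,\qquad g(\sigma')\ge g(\sigma)-kh .$$

*Proof.* Let $r=\Gamma(\sigma)$. Cut $\sigma$ where its effect first equals $0,-1,\dots,-r$. This gives $\sigma=\rho_1\cdots\rho_r\tau$, where each $\rho_i$ has effect $-1$ and guard $1$. The path $\tau$ has guard $0$, and so has each $\rho_i$ without its last edge. By Lemma 4, all these factors have length at most $K^3$.

Label the cut point at effect $-i$ by its node and by $i\bmod d$. As long as two cut points have the same label, delete the factors between them, merging the two points. Each deletion removes a cycle of $G$ made of $jd$ factors $\rho_i$, for some $j$. This raises the effect by $jd$ and lowers the guard by $jd$. By $(*)$, the removed cycle has gain at most $(h/d)\cdot jd=jh$.

Let $k$ be the sum of these numbers $j$. In the end at most $Kd\le K^2$ cut points remain, and hence at most $K^2$ factors. ∎

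*Proof of Theorem 1.* By Lemma 3 we may assume $(*)$. If $\lambda(p,q)=0$, apply Lemma 5 to $\pi$ itself with $h=0$ and $d=1$. The result is a short witness.

Otherwise $\lambda(p,q)=h/d$ for a tight loop $D$ of $G$ with effect $-d<0$ and gain $h>0$. Split $\pi=\alpha\beta$ at a visit to the source of $D$. Lemma 5 turns $\alpha$ and $\beta$ into short paths $\alpha'$ and $\beta'$, with numbers $k$ and $k'$. We claim that
$$\alpha'\,D^{k+k'}\,\beta'$$
is a witness. Its gain is at least $g(\pi)>n$. The prefix $\alpha'$ is a run, since $\Gamma(\alpha')\le\Gamma(\alpha)\le m$. It ends with counter
$$m+\Delta(\alpha')=m+\Delta(\alpha)+kd\ \ge\ \Gamma(\beta)+kd=(k+k')d+\Gamma(\beta').$$
As $D$ is tight, this suffices for $D^{k+k'}$ followed by $\beta'$. The same inequality gives $k+k'\le m+K^5$. So we have a witness of form 3. ∎

*Remark.* In [13] the net $\mathcal B$ is complete, so $\top$ is absent, and the two effects of a path are $\Delta$ and $-g$. Our sign conditions are the loop types used there, and the inequality in form 2 is the slope condition $S(L_0)>S(L_1)$.

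A witness in the sense of [13] stops just before the step that $\mathcal B$ cannot match. To obtain one, cut ours before the first edge that takes the gain above $n$. A prefix of a path of form 1 or 3 is short or has the same form. A prefix of (1) that contains all of $\alpha L^{K+dt}\beta$ has form 2. If the cut in (1) comes earlier, then, as $g(L)\le0$, some prefix of the short run $\alpha L^K\beta$ already has gain above $n$, and we cut that run instead. So Theorem 1 also holds exactly as stated in [13].

## 5 Universality of Nondeterministic Nets

The second result of [13] concerns the question whether $T(pm)=\mathit{Act}^*$. The argument below is that of [13]. We only change the encoding of counters, which removes the initialization phase, the constant-zero state and the error actions.

An *incrementing counter machine* has instructions $(r,\mathit{op},i,r')$, which move from state $r$ to $r'$ and increment, decrement or zero-test counter $i$. Counters start at zero and may grow spontaneously. A sequence of vectors is *bad* if no member is componentwise at most a later one. Like [13], we use two known facts.

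- Control-state reachability for incrementing counter machines is not primitive recursive [7].
- A bad sequence in $\mathbb N^k$ whose $i$-th member has entries at most $t+i$ has length bounded by a function of $k+t$ at level $\mathfrak F_\omega$ of the fast-growing hierarchy [10].

**Theorem 3.** *Trace universality of OCN lies in $\mathfrak F_\omega$ and is not primitive recursive.*

*Proof.* For a word $w$ and a state $r$, let $M_w(r)$ be one more than the largest counter with which $pm$ reaches $r$ on $w$, or $0$ if there is none. If $M_u\le M_{uv}$ and $uz$ is a trace, then so is $uvz$. The prefixes of a shortest non-trace therefore give a bad sequence, whose $i$-th member has entries at most $m+1+i$. Trying all words up to the resulting length proves the upper bound.

For the lower bound, take a machine with initial state $r_0$ and target $r_f$. Call an execution *lazy* if counters never grow spontaneously and decrementing $0$ leaves $0$. The machine can imitate a lazy execution by incrementing just before such a decrement. Conversely, any execution can be replayed lazily with values that are never larger, so that all zero-tests still pass. It thus suffices to consider lazy executions.

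The net has the states of the machine, a state $X_i$ for each counter, and a state $U$ that loops on all actions. Its actions are the instructions and a symbol $\#$. Effects are $0$ unless shown. Every machine state except $r_f$ moves to $U$ on $\#$. On an instruction $a=(r,\mathit{op},i,r')$:

- $r$ moves to $r'$, all other machine states move to $U$, and each $X_j$ with $j\neq i$ loops;
- for an increment, $X_i\xrightarrow{a,+1}X_i$ and $r\xrightarrow{a}X_i$;
- for a decrement, $X_i\xrightarrow{a,-1}X_i$;
- for a zero-test, $X_i\xrightarrow{a}U$.

By induction, after a lazy execution ending in state $r$ with values $z_i$, the processes reached from $r_00$ are exactly $r0$ and all $X_ix$ with $0\le x<z_i$. Any other sequence of instructions leads to $U$. So a word is a non-trace exactly if it begins with a lazy execution ending in $r_f$, followed by $\#$. ∎

## 6 Conclusion

The three forms of witnesses come from one dichotomy. If some cycle makes a profit at its rate, the gain is unbounded, and one or two loops show this. Otherwise a shortest witness splits into short pieces, and all but polynomially many of them can be exchanged for copies of a single best loop. In either case eight linear inequalities with small coefficients remain, and these can be solved in nondeterministic logarithmic space.
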